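\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsfonts,amsthm,amssymb,framed,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newenvironment{reminder}[1]{\medskip\noindent{\bf Reminder of #1. }\em}{\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\poly{\mathrm{poly}}
\def\val{\mathrm{val}}
\def\P{{\sf P}}
\def\NP{{\sf NP}}
\def\NC{{\sf NC}}
\def\CL{{\sf CL}}
\def\CV{{\sf CV}}
\def\TIME{{\sf TIME}}
\def\NTIME{{\sf NTIME}}
\def\NTISP{{\sf NTISP}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}

\title{Verifying Time With Borrowed Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every time-$t$ computation can be checked by a deterministic machine that reads a certificate once and has only $O(\log^2 t)$ bits of its own memory. The machine borrows $O(t)$ further bits, filled with arbitrary data, and returns them intact whenever it accepts. In the language of catalytic computation, all of $\P$ lies in nondeterministic catalytic space $O(\log^2 n)$, under the convention that accepting paths must restore the catalytic tape. The best previous bound on the free space was about $\sqrt t$, from Williams' simulation of time in square-root space [STOC 2025]. The question remains open when rejecting paths must restore the tape as well. Among other consequences, we obtain the $O(t/\log t)$ space bound of Hopcroft, Paul, and Valiant in nondeterministic \emph{polynomial} time.

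Following Williams, we view a computation as an implicit tree of time blocks whose nodes share a few registers. In place of the low-degree extensions of Cook and Mertz [STOC 2024], we let the certificate guess the values of nodes, and we test large batches of guesses exactly in borrowed memory.
\end{abstract}

\section{Introduction}

\emph{Does an algorithm need its memory to be empty?} In the catalytic model of Buhrman, Cleve, Kouck\'y, Loff, and Speelman~\cite{BCKLS14}, a machine has a small free work tape and a much larger tape that is already full of someone else's data. It may write on the large tape, but it has to put the data back. With $O(\log n)$ free bits and polynomially many borrowed ones (the class $\CL$), it can evaluate logarithmic-depth threshold circuits~\cite{BCKLS14} and find bipartite matchings~\cite{AM25}. A central question of the area is whether borrowed memory suffices for \emph{all} efficient computation (see~\cite{Mertz23}). Is $\P \subseteq \CL$? Failing that, is polylogarithmic free space enough? The known bounds are very far from this. Williams~\cite{Wil25} simulates time $t$ in space $O(\sqrt{t\log t})$, and a catalytic tape has only been shown to reduce the free space to $O(\sqrt t)$~\cite{HPR26}.

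It is natural to ask whether nondeterminism helps, and there are two ways to define it. Buhrman, Kouck\'y, Loff, and Speelman~\cite{BKLS18} require that the tape be restored on \emph{every} computation path. Under that definition nondeterminism adds no power at all~\cite{KMPS25}. The alternative is to require restoration on every \emph{accepting} path, just as a nondeterministic machine computing a function only has to give the right output when it accepts. As far as we know, nothing beyond the deterministic bounds was known for this second model.

In this paper, we show that in the second model polylogarithmic free space suffices for all of $\P$. We call such a machine a \emph{catalytic verifier}, and think of its nondeterministic choices as a certificate that is read once. Let $\CV[s,c]$ be the class of languages having catalytic verifiers with $O(s)$ free bits and $O(c)$ borrowed bits. Let $\TIME[t]$ refer to multitape Turing machines.

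\begin{theorem}\label{thm:main}
For all constructible $t(n)\ge n$ and $1\le h(n)\le\sqrt{t(n)}$,
\[\TIME[t]\subseteq \CV\big[\,h\log t+\log^2 t,\ (t/h)\log t\,\big].\]
The verifier runs in $2^{O(h)}\cdot\poly(t)$ time.
\end{theorem}

At $h=\sqrt t$, the total space is close to Williams' bound. At $h=\log t$, the verifier runs in polynomial time with $O(\log^2 t)$ free bits and $O(t)$ borrowed bits. This is an exponential improvement in the free space.

\begin{corollary}\label{cor:P}
$\P\subseteq\CV[\log^2 n,\poly(n)]$.
\end{corollary}

This may seem too good to be true. The verifier has no randomness, and the certificate may depend on the borrowed data. It is easy to erase that data and later guess it again, but a few free bits cannot confirm that the guess is right, and \emph{every} accepting path has to get it right.

For shallow circuits, the free space is nearly logarithmic.

\begin{corollary}\label{cor:NC}
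Every language with logspace-uniform circuits of polynomial size and depth $D(n)\ge2$ is in $\CV[\log n\cdot\log D,\poly(n)]$. In particular, $\NC\subseteq\CV[\log n\log\log n,\poly(n)]$.
\end{corollary}

The proof also has a consequence that does not mention catalytic space. Let $\NTISP[T,S]$ be the class of languages accepted by nondeterministic machines using $O(T)$ time and $O(S)$ space simultaneously.

\begin{corollary}\label{cor:ntisp}
For $t$ and $h$ as in Theorem~\ref{thm:main}, $\TIME[t]\subseteq\NTISP[2^{O(h)}\poly(t),\ t/h+h\log t]$. In particular, $\TIME[t]\subseteq\NTISP[\poly(t),\ t/\log t]$.
\end{corollary}

The $O(t/\log t)$-space simulation of Hopcroft, Paul, and Valiant~\cite{HPV77} takes superpolynomial time. In polynomial time, pebbling arguments reach space $O(t/\log\log t)$. On general graphs they cannot do better, even with the white pebbles that model nondeterminism~\cite{LT82}.

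\begin{remark}[What Is Not Proved]
We do not show that $\P$ has \emph{deterministic} catalytic algorithms with polylogarithmic free space, and so we fall short of the original form of the question. On a dishonest certificate, our verifier rejects and may leave the tape changed. (The change depends only on the input and the part of the certificate that was read, so anyone who kept the certificate can undo it.)
\end{remark}

\subsection{Intuition}

Williams' key idea is to cut a computation into time blocks and to regard these as the nodes of an implicit {\sc Tree Evaluation} instance. The Cook--Mertz procedure~\cite{CM24} evaluates the instance using a few block-sized registers that all nodes share, along with a short stack. Those registers are already catalytic. However, the procedure evaluates a low-degree extension of each block by summing over all possible inputs to the block. For blocks of $b$ steps this takes $2^{\Theta(b)}$ time and $\Theta(b)$ free bits. The stack has height $t/b$, so the free space cannot drop below $\sqrt t$.

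We keep the tree and the shared registers, and do away with the extensions. Suppose we can produce a long string $y$ symbol by symbol, but only at great cost, and some computation wants to read $y$ many times. We produce $y$ once, and remember its inner product with a borrowed register $R$. Then we let the certificate supply as many alleged copies of $y$ as the computation wants, adding each copy into $R$. Finally, we produce $y$ a second time and take the inner product again. The unknown contents of $R$ cancel, and what remains gives the total squared distance from the copies to $y$. A sum of squares vanishes only if each term does. So one short counter tests all of the copies, with no chance of error. We call this a \emph{window}.

A computation that only sees true values needs no low-degree extension, so we can treat a time block recursively. To run a block, we produce its middle configuration, run the second half on copies of it, and produce the middle configuration again. This gives a ternary tree of logarithmic height, with one counter on each level. That accounts for the $O(\log^2 t)$ free bits.

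The delicate point is that a wrong copy makes later productions inconsistent, and those leave garbage in the registers. We arrange matters so that the test responsible for the first wrong copy never depends on the garbage.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes the model and recalls Williams' reduction. Section~\ref{sec:main} introduces windows and proves a warm-up result that already implies Corollary~\ref{cor:P}. It then proves Theorem~\ref{thm:main} and discusses the remaining logarithmic factor. Section~\ref{sec:cons} derives the other corollaries, and Section~\ref{sec:disc} lists some questions.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base two. We call $t$ and $h$ \emph{constructible} if their values can be computed from the input in $O(\log t)$ space.

\paragraph{Catalytic Verifiers.} A catalytic verifier is a deterministic Turing machine that always halts. It has a read-only input tape, a one-way read-only certificate tape, an initially blank work tape of $s(n)$ bits, and a catalytic tape of $c(n)\le 2^{O(s(n))}$ bits. It \emph{verifies} $L$ if, for every input $x$ and every initial content $\tau$ of the catalytic tape:
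\begin{itemize}
\item if $x\in L$, then some certificate is accepted;
\item if $x\notin L$, then no certificate is accepted; and
\item whenever the machine accepts, the catalytic tape holds $\tau$.
\end{itemize}
We store vectors over $\Z_q$ on the catalytic tape, where $q$ is a power of two, so every bit string is a valid vector. To \emph{abort} means to reject at once.

\paragraph{Sweep Programs.} We need computations that never hold their own configuration. Let $[\Lambda]=\{0,\ldots,\Lambda-1\}$, where $\Lambda$ is a power of two. A \emph{sweep program} with $T$ steps, width $m$, and $p$ passes describes maps $F_1,\ldots,F_T:[\Lambda]^m\to[\Lambda]^m$ by a single algorithm. Given an index $i$, the algorithm reads $p$ strings in $[\Lambda]^m$, one after another and each from left to right, and emits exactly $m$ symbols. It does this for any $p$ strings. When all of them equal $z$, it emits $F_i(z)$.

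The algorithm may also consult the input $x$ and a short label supplied by its caller. It uses $O(\log N)$ space and $\poly(N)$ time, where $N$ is an upper bound on $n,m,p,T$, and $\Lambda$. The program \emph{computes} $F_T\circ\cdots\circ F_1$. We always take $T$ to be a power of two, appending identity maps if needed.

\begin{lemma}\label{lem:sweep}
Let $\log t\le b\le t$. Suppose a multitape machine computes a function of an $O(b)$-bit argument and an $O(\log t)$-bit label, in $O(b)$ space and $\poly(t)$ time. Then the function is computed by a sweep program with $p=1$, $T\le\poly(t)$, $\Lambda=2^{\lceil\log t\rceil}$, and $m=O(b/\log t)$. (Arguments and results are padded with zeroes.)
\end{lemma}

\begin{proof}
Pass to a one-tape machine, which has the same space bound and polynomial running time. Have it leave its result at the left end of the tape and then idle. Write a configuration as a string of $O(b)$ bits with the state marked at the head, and group $\lceil\log t\rceil$ bits into each symbol. The first map writes the initial configuration, the last map extracts the result, and each of the others performs one step of the machine. Each map can be computed in one pass with $O(\log t)$ memory. On a malformed string, we finish reading, and pad or truncate the output to $m$ symbols.
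\end{proof}

\paragraph{Tree Evaluation.} In a {\sc Tree Evaluation} instance, each leaf $v$ has a given value $\val(v)$. The value of an inner node $v$ is a function $f_v$ of the values of its children. We use Williams' reduction in the following form. Appendix~\ref{app} gives a proof for completeness.

\begin{lemma}[{\cite[Section 3.2]{Wil25}}]\label{lem:williams}
Let $M$ be a multitape machine that halts within $t\ge n$ steps. Let $1\le h\le\sqrt t$ and $b=\lceil t/h\rceil$. For each input $x$ and each string $G$ of a fixed length $O(h)$, there is a {\sc Tree Evaluation} instance of height at most $h$, fan-in at most $d=O(1)$, and $O(b)$-bit values, such that:
\begin{enumerate}
\item The value of the root begins with a two-bit verdict. For every $G$, the verdict is either the answer of $M$ on $x$ or {\tt FAIL}. For some $G$, it is the answer.
\item Nodes have $O(\log t)$-bit names, and many nodes may have the same name. Given $x$, $G$, and a name, we can compute in $O(\log t)$ additional space either the value of the node (for a leaf), or the names of its children and an $O(\log t)$-bit label (for an inner node).
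\item One fixed machine computes $f_v$ from the label of $v$ and the values of its children, in $O(b)$ space and $\poly(t)$ time.
\end{enumerate}
\end{lemma}

\subsection{More Related Work}

Two ingredients come directly from earlier work. Pyne, Sheffield, and Wang~\cite{PSW25} showed that two parties can test equality with three messages through a catalytic tape and very little free memory. Our window is a batched version of that idea, with the two productions playing the part of the party who speaks first and last. The pattern of calls in Section~\ref{sec:warmup} is Bennett's recursion for reversible simulation~\cite{Ben89}. Bennett stores his checkpoints in clean memory, while ours are never stored in readable form. Our contribution is to make the two work together against a dishonest certificate, and to combine them with Williams' reduction.

With \emph{private randomness}, fingerprints let a small-space verifier check a one-way certificate without borrowing anything~\cite{Lip90,BEGKN94}. A deterministic verifier with $s$ free bits and no catalytic tape is just a nondeterministic space-$s$ machine.

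For deterministic catalytic machines, Alekseev, Filmus, Mertz, Smal, and Vinciguerra~\cite{AFMSV25} evaluate circuits of depth $O(\log^2 n)$ with $O(\log^2 n/\log\log n)$ free bits. Henzinger, Pyne, and Ragavan~\cite{HPR26} solve {\sc Tree Evaluation} with logarithmic free space and a subpolynomial catalytic tape. Together with Williams' reduction, this gives the $O(\sqrt t)$ bound mentioned above.

\section{Checking Time in Little Free Space}\label{sec:main}

A \emph{window} consists of a register $R\in\Z_q^m$ on the catalytic tape and a counter $C\in\Z_q$ on the work tape. It supports three operations at a position $j$:
\begin{itemize}
\item {\bf Open} with a symbol $y_j$: add $2y_jR_j$ to $C$.
\item {\bf Draw}: read a symbol $g\in[\Lambda]$ from the certificate, add $g$ to $R_j$, add $g^2$ to $C$, and return $g$.
\item {\bf Close} with a symbol $y_j$ and a count $u$: add $uy_j^2-2y_jR_j$ to $C$, and then subtract $uy_j$ from $R_j$.
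\end{itemize}
To \emph{draw a pass} is to draw at positions $1,\ldots,m$ in order.

\begin{lemma}\label{lem:window}
Let $y\in[\Lambda]^m$ and $q>um\Lambda^2$. Start with $C=0$ and any $R$. Open every position with $y$, draw $u$ passes $g^{(1)},\ldots,g^{(u)}$, and close every position with $y$ and count $u$. Then $C=0$ at the end if and only if every $g^{(i)}$ equals $y$. In that case, $R$ has its initial value.
\end{lemma}

\begin{proof}
Let $\sigma$ be the initial value of $R$. Modulo $q$, position $j$ contributes
\[2y_j\sigma_j+\sum_i\big(g^{(i)}_j\big)^2+uy_j^2-2y_j\Big(\sigma_j+\sum_i g^{(i)}_j\Big)=\sum_i\big(g^{(i)}_j-y_j\big)^2\]
to $C$. The sum of the right-hand sides over $j$ is an integer in $[0,q)$. It is zero exactly when all passes equal $y$. The final value of $R$ is $\sigma+\sum_i g^{(i)}-uy$.
\end{proof}

The lemma needs the \emph{same} $y$ at both ends. Most of the work below goes into guaranteeing this.

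\subsection{A Warm-up Result}\label{sec:warmup}

We first prove a bound that borrows slightly more than $t$ bits. Its proof contains the subroutine needed for the main result.

\begin{theorem}\label{thm:warm}
For constructible $t(n)\ge n$, $\TIME[t]\subseteq\CV[\log^2 t,\ t\log t]$. The verifier runs in $\poly(t)$ time.
\end{theorem}

Fix a sweep program with $T=2^K$ steps, width $m$, and $p$ passes. Let $q$ be the least power of two exceeding $pTm\Lambda^2$, so that $\log q=O(\log N)$. We use $K$ separate windows $W_1,\ldots,W_K$.

Our procedure gets its input from a \emph{source}, a routine that supplies a pass of $m$ symbols on request. It gives its output to a \emph{sink}, a routine that receives each symbol along with its position. Sources and sinks may read the certificate or operate on windows. A call at level $k$ advances the program by $2^k$ steps, and its source and sink must not touch $W_1,\ldots,W_k$.

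\begin{framed}
\noindent{\sc Run}$(k,a,\mathit{source},\mathit{sink})$:

\smallskip\noindent
If $k=0$, run the algorithm for $F_{a+1}$ on $p$ passes from $\mathit{source}$, give its output to $\mathit{sink}$, and return. Otherwise:
\begin{enumerate}
\item Set the counter of $W_k$ to $0$. Call {\sc Run}$(k-1,\ a,\ \mathit{source},\ \text{open }W_k)$.
\item Call {\sc Run}$(k-1,\ a+2^{k-1},\ \text{draw from }W_k,\ \mathit{sink})$.
\item Call {\sc Run}$(k-1,\ a,\ \mathit{source},\ \text{close }W_k\text{ with count }p2^{k-1})$.
\item Abort if the counter of $W_k$ is not $0$.
\end{enumerate}
\end{framed}

By induction, a level-$k$ call that does not abort takes exactly $p2^k$ passes from its source and gives exactly $m$ symbols to its sink. In particular, the count in step 3 is the number of passes drawn in step 2.

\begin{lemma}\label{lem:run}
Consider a call {\sc Run}$(k,a,\mathit{source},\mathit{sink})$, with arbitrary initial contents in the registers of $W_1,\ldots,W_k$. Suppose that every pass supplied by $\mathit{source}$ equals the same string $z$.
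\begin{itemize}
\item[(a)] If the call does not abort, then $\mathit{sink}$ receives $F_{a+2^k}\circ\cdots\circ F_{a+1}(z)$, and those $k$ registers end with their initial contents.
\item[(b)] There is a choice of the symbols drawn from $W_1,\ldots,W_k$, independent of the register contents, for which the call does not abort.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is the definition of a sweep program. For $k>0$, let $y=F_{a+2^{k-1}}\circ\cdots\circ F_{a+1}(z)$ be the true midpoint.

For (a), we look at steps 1 and 3 first. Their passes come from $\mathit{source}$, so they all equal $z$, and the inductive hypothesis applies to both calls. It applies to step 3 \emph{whatever step 2 has left in the lower registers}, since it holds for arbitrary initial contents. So $W_k$ is opened with $y$ and closed with $y$, and each of these two calls leaves the lower registers as it found them.

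Apart from this, $W_k$ is touched only by the $p2^{k-1}$ passes drawn in step 2. The test in step 4 succeeded, so Lemma~\ref{lem:window} shows that all of these passes equal $y$ and that the register of $W_k$ is restored. Now the inductive hypothesis applies to step 2 as well, with $y$ in place of $z$. Hence $\mathit{sink}$ receives the correct string, and step 2 also restores the lower registers.

For (b), let every pass drawn from $W_k$ be $y$, and choose the draws from lower windows inductively. None of the three calls aborts. By (a), steps 1 and 3 both produce $y$, so the test succeeds by Lemma~\ref{lem:window}.
\end{proof}

\paragraph{Resources.} Each level of the recursion stores one counter, the integer $a$, the current step, and the identities of its source and sink. This is $O(\log N)$ bits. Only one level-$0$ call is active at a time. So, apart from the outermost source and sink, {\sc Run}$(K,0,\cdot,\cdot)$ uses
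\begin{equation}\label{eq:cost}
O((K+1)\log N)\text{ free bits},\qquad Km\log q\text{ borrowed bits},\qquad 3^K\cdot\poly(N)\text{ time}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
Apply Lemma~\ref{lem:sweep} with $b=t$ to the given machine. We get $K=O(\log t)$, $N\le\poly(t)$, and $m\log q=O(t)$. Call {\sc Run}$(K,0,\cdot,\cdot)$ with a source that reads the padded input $x$ from the input tape, and a sink that remembers the answer bit. Accept if the call does not abort and the answer is yes. This source is always correct. So Lemma~\ref{lem:run}(a) gives soundness and restoration, and Lemma~\ref{lem:run}(b) gives completeness. The bounds follow from \eqref{eq:cost}.
\end{proof}

Corollary~\ref{cor:P} follows. Notice that the honest certificate does not depend on the borrowed data, although soundness holds against certificates that do.

\subsection{The Main Result}\label{sec:mainmain}

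The warm-up borrows room for entire configurations. We now use Williams' tree to borrow room only for blocks. It is essential here that the nodes share their registers, since a separate register for each level would take $\Omega(t)$ bits in total.

\begin{reminder}{Theorem~\ref{thm:main}}
For all constructible $t(n)\ge n$ and $1\le h(n)\le\sqrt{t(n)}$, every language in $\TIME[t]$ is in $\CV[h\log t+\log^2 t,\ (t/h)\log t]$, with a verifier running in $2^{O(h)}\poly(t)$ time.
\end{reminder}

Let $M$ decide the language. After scaling $t$ by a constant, we may assume that $M$ halts within $t$ steps. The verifier copies $O(h)$ bits $G$ from the certificate to its work tape, and considers the instance of Lemma~\ref{lem:williams} with $b=\lceil t/h\rceil$.

\paragraph{The Functions at the Nodes.} Let $\Lambda=2^{\lceil\log t\rceil}$, and write each value as a string of $m_0=O(b/\log t)$ symbols. By Lemma~\ref{lem:sweep}, all the functions $f_v$ are computed by a one-pass sweep program that consults the label of $v$. It has $T=2^K\le\poly(t)$ steps and width $m=O(b/\log t)$, and we may assume $m\ge dm_0$. Its argument at $v$ is the string $y_v\in[\Lambda]^m$ consisting of the values of the children of $v$, in consecutive segments of length $m_0$, followed by zeroes. The first $m_0$ symbols of its result are $\val(v)$.

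\paragraph{The Registers.} Let $q$ and $W_1,\ldots,W_K$ be as in the warm-up. We borrow only two more registers, $Q_0,Q_1\in\Z_q^m$. A node at depth $\delta$ uses the window $V_\delta$, which consists of the register $Q_{\delta\bmod 2}$ and a counter $C_\delta$ of its own. Many windows on the same register will therefore be open at once.

In the following procedure, $v$ is a node at depth $\delta$. Its sink may touch the other register $Q_{(\delta+1)\bmod 2}$ and the counter $C_{\delta-1}$, but no other register or counter.

\begin{framed}
\noindent{\sc Eval}$(v,\delta,\mathit{sink})$:

\smallskip\noindent
If $v$ is a leaf, give $\val(v)$ to $\mathit{sink}$ and return. Otherwise, let $v_1,\ldots,v_e$ be its children.
\begin{enumerate}
\item Set $C_\delta=0$. For $r=1,\ldots,e$, call {\sc Eval}$(v_r,\ \delta+1,\ \text{open segment $r$ of }V_\delta)$. Open the remaining positions with $0$.
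\item Call {\sc Run}$(K,0,\cdot,\cdot)$ on the program for $f_v$. Draw its passes from $V_\delta$, and give the first $m_0$ symbols of its output to $\mathit{sink}$.
\item For $r=1,\ldots,e$, call {\sc Eval}$(v_r,\ \delta+1,\ \text{close segment $r$ of $V_\delta$ with count }T)$. Close the remaining positions with $0$ and count $T$.
\item Abort if $C_\delta\ne0$.
\end{enumerate}
\end{framed}

\begin{claim}\label{claim:eval}
Consider a call {\sc Eval}$(v,\delta,\mathit{sink})$, with arbitrary initial contents in all registers.
\begin{itemize}
\item[(a)] If the call does not abort, then $\mathit{sink}$ receives $\val(v)$. Moreover, the effect of the call on all registers, and on the counters $C_{\delta'}$ with $\delta'<\delta$, is the same as if it had done nothing but give $\val(v)$ to $\mathit{sink}$.
\item[(b)] There is a choice of certificate symbols, independent of the register contents, for which the call does not abort.
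\end{itemize}
\end{claim}

\begin{proof}
We use induction on the height of $v$. Both parts are clear for a leaf.

For (a), the inductive hypothesis applies to every call in steps 1 and 3, whatever the registers hold when it starts. We may therefore replace each of these calls by the action of its sink on the true value of the child. After this replacement, step 1 just opens $V_\delta$ with $y_v$, and step 3 just closes $V_\delta$ with $y_v$.

Step 2 touches $V_\delta$ only by drawing $T$ passes. Indeed, {\sc Run} works in $W_1,\ldots,W_K$, and $\mathit{sink}$ works in the other register and in $C_{\delta-1}$. The test in step 4 succeeded, so by Lemma~\ref{lem:window}, all $T$ passes equal $y_v$ and $Q_{\delta\bmod 2}$ is restored. The hypothesis of Lemma~\ref{lem:run} therefore holds in step 2. So $\mathit{sink}$ receives $\val(v)$, and the registers of $W_1,\ldots,W_K$ are restored. The only remaining changes are those made by $\mathit{sink}$.

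For (b), choose the symbols for the recursive calls inductively. Let every pass drawn from $V_\delta$ in step 2 be $y_v$, and choose the other draws of step 2 by Lemma~\ref{lem:run}(b). None of the subcalls aborts. By (a), $V_\delta$ is opened and closed with $y_v$, so the test in step 4 succeeds.
\end{proof}

\paragraph{Finishing up.} The verifier calls {\sc Eval} on the root, with a sink that remembers the two-bit verdict. It accepts if the call does not abort and the verdict is yes. If it accepts, then Claim~\ref{claim:eval}(a) shows that the catalytic tape is restored and that the root really has this verdict. By Lemma~\ref{lem:williams}, $M$ accepts $x$. Conversely, if $M$ accepts $x$, then the right $G$ followed by the symbols of Claim~\ref{claim:eval}(b) is an accepted certificate.

\paragraph{Space and Time.} The string $G$ takes $O(h)$ free bits. Each of the at most $h+1$ active calls to {\sc Eval} stores a counter, a node name, and its position in the procedure, for $O(h\log t)$ bits in all. The procedure {\sc Run} never calls {\sc Eval}, so only one outermost call to {\sc Run} is active at a time. By \eqref{eq:cost}, it needs $O(\log^2 t)$ free bits.

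We borrow $K+2=O(\log t)$ registers of $m\log q=O(b)$ bits each, which is $O((t/h)\log t)$ bits. There are $O((2d)^h)$ calls to {\sc Eval}, and each takes $\poly(t)$ time apart from its recursive calls. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{On Possibly Reaching Logarithmic Free Space}\label{sec:log}

The term $\log^2 t$ arises because $\log t$ windows are open at once, each with a counter of $\Theta(\log t)$ bits. Could a cleverer window get by with $O(1)$ bits? The next observation says that it cannot, as long as each drawn bit simply adds a fixed vector to the register.

\begin{proposition}
Let $A$ be a finite abelian group, and fix $y\in\{0,1\}^m$ and elements $a_{j,0},a_{j,1}\in A$ for $j=1,\ldots,m$. Suppose that a pass $g\in\{0,1\}^m$ changes a register from $\sigma$ to $\sigma+\sum_j a_{j,g_j}$. A tester records one of $\kappa$ values as a function of $\sigma$, and later sees only this record and the new register. If for every $\sigma$ it accepts exactly when $g=y$, then $\kappa\ge m+1$.
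\end{proposition}

\begin{proof}
Some set $S\subseteq A$ of size at least $|A|/\kappa$ has a common record. Let $D_i=\sum_{j\le i}(a_{j,1-y_j}-a_{j,y_j})$ for $i=0,\ldots,m$. Suppose that $\sigma+D_i=\sigma'+D_{i'}$ for some $\sigma,\sigma'\in S$ and $i<i'$. Then starting from $\sigma'$ and flipping positions $i+1,\ldots,i'$ of $y$ looks the same to the tester as starting from $\sigma$ and passing $y$. This is impossible. So the $m+1$ sets $S+D_i$ are disjoint, and $(m+1)|S|\le|A|$.
\end{proof}

This is only a statement about one kind of window. It does not rule out $\P\subseteq\CV[\log n,\poly(n)]$.

\section{Some Consequences}\label{sec:cons}

\begin{reminder}{Corollary~\ref{cor:NC}}
Every language with logspace-uniform circuits of polynomial size and depth $D(n)\ge2$ is in $\CV[\log n\cdot\log D,\poly(n)]$.
\end{reminder}

\begin{proof}
Let the circuit have $m$ gates, counting its inputs, and let $z\in\{0,1\}^m$ assign a bit to each gate. Let $F(z)$ be the result of updating all gates simultaneously: an input gate takes its bit from $x$, and every other gate applies its operation to the bits of $z$ at its predecessors. Start from $z=0^m$. After $i+1$ applications of $F$, every gate of depth at most $i$ holds its true value.

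We can compute $F$ in logarithmic space with $m$ passes over $z$, using the $j$th pass for gate $j$. So the circuit is evaluated by a sweep program with $\Lambda=2$, $p=m$, and $2^K=O(D)$ steps. Call {\sc Run} with a source that supplies zeroes and a sink that remembers the output gate. Lemma~\ref{lem:run} and \eqref{eq:cost} give the result.
\end{proof}

\begin{reminder}{Corollary~\ref{cor:ntisp}}
$\TIME[t]\subseteq\NTISP[2^{O(h)}\poly(t),\ t/h+h\log t]$. In particular, $\TIME[t]\subseteq\NTISP[\poly(t),\ t/\log t]$.
\end{reminder}

\begin{proof}
Use {\sc Eval}, with $Q_0$ and $Q_1$ on an ordinary work tape and with nondeterministic choices as the certificate. We no longer need {\sc Run}. In step 2, draw a single pass from $V_\delta$, store it in $O(b)$ bits of scratch space, and compute $f_v$ directly. (We cut this computation off at its time and space bounds, since the pass may be malformed.) In step 3, close with count $1$.

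The proof of Claim~\ref{claim:eval} applies as before. The scratch space is not in use during recursive calls, so the total space is $O(b+h\log t)$. The time is $2^{O(h)}\poly(t)$. For the second statement, take $h=\lceil\log t\rceil$.
\end{proof}

Finally, we check that allowing rejecting paths to damage the tape does not make the model unreasonably strong. In particular, a verifier cannot treat its catalytic tape as clean memory for an exponentially long computation. The proof adapts an averaging argument of~\cite{BCKLS14}.

\begin{proposition}\label{prop:upper}
For constructible $s(n)\ge\log n$ and $c(n)\le2^{O(s(n))}$, $\CV[s,c]\subseteq\NTIME[2^{O(s)}]$.
\end{proposition}

\begin{proof}
Regard the certificate as a sequence of nondeterministic choices, and let the catalytic tape have length $\ell$. On input $x$ there are at most $2^{\ell}\cdot2^{O(s)}$ configurations.

Suppose $x$ is in the language. For each initial tape $\tau$, choose a shortest accepting path. Paths for different tapes $\tau\ne\tau'$ share no configuration, since otherwise we could splice them into an accepting path that starts with $\tau$ and ends with $\tau'$. So one of these $2^\ell$ paths has length $2^{O(s)}$. A nondeterministic machine can guess its initial tape and follow it. If $x$ is not in the language, then no initial tape has an accepting path.
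\end{proof}

By Theorem~\ref{thm:warm} and Proposition~\ref{prop:upper}, catalytic verifiers with polylogarithmic free space and quasipolynomial catalytic tapes lie between deterministic and nondeterministic quasipolynomial time.

\section{Discussion}\label{sec:disc}

We have shown that a one-way certificate and a borrowed tape reduce the free space needed for time $t$ from about $\sqrt t$ to $O(\log^2 t)$. Several questions remain.

\smallskip
{\bf Can the tape be restored on every path?} By the collapse theorem of Kouck\'y, Mertz, Pyne, and Sami~\cite{KMPS25}, this would put $\P$ in \emph{deterministic} catalytic space $O(\log^2 n)$. Put another way, Corollary~\ref{cor:P} shows that their theorem cannot be extended to our verifiers without proving that containment. Their argument uses the fact that runs from different initial tapes never meet. For our verifiers, this is guaranteed only for accepting runs.

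\smallskip
{\bf Is $\P\subseteq\CV[\log n,\poly(n)]$?} Section~\ref{sec:log} suggests that this will need either a different kind of window or fewer windows open at once. The case of $\NC$, where we are off by a factor of $\log\log n$, may be easier.

\smallskip
{\bf Can catalytic verifiers handle $\NP$?} Proposition~\ref{prop:upper} leaves room for this. Our method needs each guessed string to be produced independently, once before it is used and once afterwards. An $\NP$ witness has no such second source.

\smallskip
{\bf Can the nondeterminism be removed from Corollary~\ref{cor:ntisp}?} For $0<\eps<1/2$, the corollary gives time $2^{O(t^\eps)}$ and space $O(t^{1-\eps})$. A deterministic simulation with these bounds would answer a question of Williams~\cite{Wil25}.

\begin{thebibliography}{AFMSV25}

\bibitem[AFMSV25]{AFMSV25}
Yaroslav Alekseev, Yuval Filmus, Ian Mertz, Alexander Smal, and Antoine Vinciguerra.
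Catalytic computing and register programs beyond log-depth. In {\em MFCS}, 2025.

\bibitem[AM25]{AM25}
Aryan Agarwala and Ian Mertz.
Bipartite matching is in catalytic logspace. In {\em FOCS}, 2025.

\bibitem[BCKLS14]{BCKLS14}
Harry Buhrman, Richard Cleve, Michal Kouck\'y, Bruno Loff, and Florian Speelman.
Computing with a full memory: catalytic space. In {\em STOC}, pages 857--866, 2014.

\bibitem[BEGKN94]{BEGKN94}
Manuel Blum, William Evans, Peter Gemmell, Sampath Kannan, and Moni Naor.
Checking the correctness of memories. {\em Algorithmica}, 12:225--244, 1994.

\bibitem[Ben89]{Ben89}
Charles H. Bennett.
Time/space trade-offs for reversible computation. {\em SIAM J. Comput.}, 18(4):766--776, 1989.

\bibitem[BKLS18]{BKLS18}
Harry Buhrman, Michal Kouck\'y, Bruno Loff, and Florian Speelman.
Catalytic space: non-determinism and hierarchy. {\em Theory Comput. Syst.}, 62(1):116--135, 2018.

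\bibitem[CM24]{CM24}
James Cook and Ian Mertz.
Tree evaluation is in space $O(\log n\cdot\log\log n)$. In {\em STOC}, pages 1268--1278, 2024.

\bibitem[HPR26]{HPR26}
Alexandra Henzinger, Edward Pyne, and Seyoon Ragavan.
Catalytic tree evaluation from matching vectors. arXiv:2602.14320, 2026.

\bibitem[HPV77]{HPV77}
John E. Hopcroft, Wolfgang J. Paul, and Leslie G. Valiant.
On time versus space. {\em J. ACM}, 24(2):332--337, 1977.

\bibitem[KMPS25]{KMPS25}
Michal Kouck\'y, Ian Mertz, Edward Pyne, and Sasha Sami.
Collapsing catalytic classes. In {\em FOCS}, 2025.

\bibitem[Lip90]{Lip90}
Richard J. Lipton.
Efficient checking of computations. In {\em STACS}, pages 207--215, 1990.

\bibitem[LT82]{LT82}
Thomas Lengauer and Robert E. Tarjan.
Asymptotically tight bounds on time-space trade-offs in a pebble game. {\em J. ACM}, 29(4):1087--1130, 1982.

\bibitem[Mer23]{Mertz23}
Ian Mertz.
Reusing space: techniques and open problems. {\em Bulletin of the EATCS}, 141, 2023.

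\bibitem[PSW25]{PSW25}
Edward Pyne, Nathan S. Sheffield, and William Wang.
Catalytic communication. In {\em ITCS}, 2025.

\bibitem[Wil25]{Wil25}
Ryan Williams.
Simulating time with square-root space. In {\em STOC}, 2025. arXiv:2502.17779.

\end{thebibliography}

\appendix

\section{Appendix: An Overview of Williams' Reduction}\label{app}

Here we prove Lemma~\ref{lem:williams}. The construction is that of~\cite{Wil25}, arranged so that $M$ need not be block-respecting.

Let $M$ have $\ell$ tapes, with all heads starting at cell $0$, and let it idle after halting. Divide the first $hb\ge t$ steps into $h$ time blocks of $b$ steps each. Divide each tape into blocks of $b$ cells, with block $\beta$ starting at cell $\beta b$.

The string $G$ lists numbers $\mu_{i,j}\in\{-1,0,1\}$ for $1\le i\le h$ and $1\le j\le\ell$. The number $\mu_{i,j}$ is the claimed change in the block index of head $j$ over time block $i$. So $P_{i,j}=\sum_{i'<i}\mu_{i',j}$ is the claimed block of head $j$ at the start of time block $i$. We say that $i$ \emph{covers} blocks $P_{i,j}-1$, $P_{i,j}$, and $P_{i,j}+1$ of tape $j$.

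The inner nodes are named $1,\ldots,h$, and the root is $h$. The \emph{intended value} of node $i$ describes the situation at the end of time block $i$. It consists of a verdict (yes, no, or still running), the state, the offset of each head within its block, and the contents of the $3\ell$ covered blocks. This takes $O(b)$ bits. The fourth possible verdict is {\tt FAIL}.

The first child of node $i$ is node $i-1$, where node $0$ is a leaf holding the initial state and offsets. Node $i$ also has one child for each block that it covers. This child is the last earlier node covering that block, or, if there is none, a leaf holding the initial contents of the block. The label of node $i$ gives $b$, the numbers $\mu_{i,j}$, and the place in each child's value where the required block is found. The tree is obtained by expanding these rules from the root. It has height at most $h$ and fan-in at most $3\ell+1$. Names, labels, and leaf values can all be computed from $x$ and $G$ with a few counters.

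The function at node $i$ outputs {\tt FAIL} if any child does. Otherwise, it takes the state and offsets from the first child, places each head in the middle of its three blocks at the given offset, and simulates $b$ steps. No head can leave its three blocks in that time. If some head $j$ has not moved by exactly $\mu_{i,j}$ blocks, the function outputs {\tt FAIL}. Otherwise it outputs the resulting verdict, state, offsets, and blocks.

Suppose that $\mu_{i',j}$ is correct for all $j$ and all $i'<i$. Then each time block $i'\le i$ changes only tape blocks that it covers. By induction on $i$, the children of node $i$ supply the true state, offsets, and block contents at the start of time block $i$. So node $i$ has its intended value if all $\mu_{i,j}$ are correct, and is {\tt FAIL} otherwise. Every node $i<h$ is a child of node $i+1$, so a {\tt FAIL} reaches the root. Hence the root gives the answer of $M$ when $G$ is correct, and {\tt FAIL} when it is not. \qed

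\end{document}
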